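# The ballisticity threshold for excited random walks with infinite and dependent cookie stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let δ be the mean total drift per site of an excited random walk on ℤ. We prove that the walk has positive speed if and only if δ > 2 for i.i.d. environments with no restriction on the number of positive cookies, and for dependent environments with summable strong mixing coefficients. This mixing rate is optimal. Under mild ellipticity assumptions, δ ≤ 2 excludes positive speed with no mixing at all. Weak ellipticity alone does not suffice at δ = 2. We also establish the transience threshold δ = 1 for bounded, uniformly elliptic, stationary ergodic environments with cookies of both signs.

## 1. Introduction

An environment is an array $\omega(x,i)\in[0,1]$, with $x\in\mathbb Z$ and $i\ge1$. The walk $X$ starts at 0. On its $i$-th visit to $x$ it steps right with probability $\omega(x,i)$, and left otherwise. We write $P_\omega,E_\omega$ for the quenched law and $P,E$ for the averaged law. Put
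$$d_{x,i}=2\omega(x,i)-1,\qquad \Delta_x=\sum_i d_{x,i}^-,\qquad \delta_x=\sum_i d_{x,i},\qquad \delta=E\delta_0 .$$

**Standing assumptions.**

- The stacks $\omega(x,\cdot)$ form a stationary ergodic sequence.
- $E\Delta_0<\infty$, so that $\delta\in(-\infty,\infty]$.
- *Weak ellipticity:* each of the events $\{\omega(0,i)>0\ \forall i\}$ and $\{\omega(0,i)<1\ \forall i\}$ has positive probability.

The stacks are *bounded by $M$* if $d_{x,i}=0$ for all $i>M$. The walk is *ballistic* if $X_n/n\to v>0$ a.s. Otherwise $\limsup X_n/n\le0$ a.s., by Lemma 5 below. The strong mixing coefficient $\alpha(n)$ is the supremum of $|P(A\cap B)-P(A)P(B)|$ over events $A$ determined by the stacks at $x\le0$ and $B$ determined by those at $x\ge n$.

### Previous results

Mountford, Pimentel and Valle [MPV] considered $M$ cookies of strength $p$ per site. They proved positive speed for large $M$ and zero speed for $1<\delta<2$. They also found ergodic environments with arbitrarily large $\delta$ and zero speed.

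The sharp criterion $\delta>2$ was proved by Basdevant and Singh [BS] for identical bounded positive stacks, and by Kosygina and Zerner [KZ1] for bounded i.i.d. stacks with both signs. It was extended by Travers [T] to a class of bounded Markovian environments, and by Chakhtoun [C] to finite i.i.d. stacks whose height satisfies a tail condition. Amir and Orenshtein [AO] treated environments left over by earlier walkers in a bounded i.i.d. environment. See [KZ2] for a survey.

Zerner [Z] proved that in stationary ergodic environments with nonnegative cookies the walk is transient if and only if $\delta>1$. Whether this threshold holds for ergodic environments with negative cookies, even with bounded stacks, is stated as unknown in [T]. Letterhos [L] studied transience for identical infinite stacks. Periodic and Markovian stacks with non-summable drift [KP] are governed by other parameters and are not considered here.

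### New results

**Theorem 1.** *In each of the following cases the walk is ballistic if and only if $\delta>2$.*

*(a) The stacks are i.i.d., $E\Delta_0^2<\infty$, and $E\sum_i d_{0,i}^-\log i<\infty$.*

*(b) $\sum_n\alpha(n)<\infty$, and for some $M\ge 0$ and $\kappa>0$, a.s. $d_{0,i}\ge0$ for $i>M$ and $\omega(0,i)\le1-\kappa$ for all $i$.*

*(c) The stacks are bounded and $\alpha(n)$ decays faster than every power of $n$.*

In (a) and (b) every stack may be infinite. Case (a) contains the speed criteria of [MPV, BS, KZ1] and covers all weakly elliptic i.i.d. environments of nonnegative cookies. Case (c) covers all uniformly ergodic Markov chains of bounded stacks.

For general ergodic environments we use the following conditions. Given $M$ and $\kappa>0$, call $x$ *good* if $\omega(x,i)\le1-\kappa$ for all $i\le M$.

- **(E1)** For some $M\ge0$ and $\kappa>0$, a.s. $d_{0,i}\ge0$ for $i>M$ and every site is good.
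- **(E2)** The stacks are bounded by $M$, and for some $\kappa>0$ the distance $D=\min\{x\ge0:x\text{ is good}\}$ has moments of all orders.
- **(Log)** $E\sum_i\log\frac1{1-d_{0,i}^+}<\infty$.

Every environment of nonnegative cookies satisfies (E1) with $M=0$. If $\delta<\infty$ and all $\omega(0,i)\le1-\kappa$, then (Log) holds.

Define the truncated drift $\delta_x^K=\sum_{i\le K}d_{x,i}^+-\Delta_x$. Then $E\delta_0^K\uparrow\delta$ as $K\to\infty$.

**Theorem 2.**

*(i) Suppose that for some $a>2$ and $K\ge 1$ the variable $Q=\sup_{n\ge0}\sum_{x=0}^{n-1}(a-\delta_x^K)$ is integrable. Then the walk is ballistic.*

*(ii) Assume (E1) or (E2). If $\delta<2$, the walk is not ballistic. The same holds at $\delta=2$ if either (Log) holds, or the stacks are bounded and $\sum\alpha(n)<\infty$.*

*(iii) If $\delta>1$, then $X_n\to+\infty$ a.s. If (E1) holds and $\delta\le1$, then $P(X_n\to+\infty)=0$.*

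By reflection, in every bounded, uniformly elliptic, stationary ergodic environment, the walk is recurrent for $|\delta|\le1$ and transient with zero speed for $1<|\delta|\le2$. This answers the question in [T] in the uniformly elliptic case.

The next result shows that the mixing rate in Theorem 1(b) is optimal, and that an extra hypothesis at $\delta=2$ in Theorem 2(ii) is necessary.

**Theorem 3.**

*(a) Let $(a_n)$ be positive and nonincreasing with $\sum a_n=\infty$. Fix $M\ge1$ and $p\in(1/2,1)$. There is a non-ballistic environment with $\alpha(n)\le a_n$ for all $n\ge1$, in which each site has either $M$ cookies of strength $p$ or none. The density of empty sites can be made arbitrarily small.*

*(b) There is a ballistic environment satisfying the standing assumptions, with at most three cookies per site, all positive, and with $\delta=2$.*

Thus $\delta$ alone cannot decide ballisticity in general. For bounded positive stacks we give a criterion that does.

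**Theorem 4.** *Suppose the stacks are bounded by $M$ and $1/2\le\omega(x,i)\le1-\kappa$ for some $\kappa>0$. For $x\le y$ put*
$$G(x,y)=\prod_{z=x}^{y-1}\prod_{i\le M}\Big(1-\frac{d_{z,i}}{y-z}\Big).$$
*For each $n$, let $c_0,\dots,c_n$ solve the triangular system $\sum_{y=x}^nc_yG(x,y)=1$, $0\le x\le n$. Set $\Theta_n=\sum_{y=0}^n y\,c_yG(0,y)$. The walk is ballistic if and only if $\sup_nE\Theta_n<\infty$.*

We use the branching process of left steps, which goes back to [KKS] and was adapted to cookies in [BS]. The iteration $s\mapsto1/(2-s)$ behind Lemma 7 also appears in [BS]. Our two main tools work in a fixed environment. One is a quadratic Lyapunov function corrected by a queue length, in the spirit of [K]. The other is a family of subsolutions built from mixtures of geometric tails.

## 2. The process of left steps

Let $U_{x,i}$ be i.i.d. uniform on $[0,1]$ and independent of $\omega$. Define coins $\xi_{x,i}=+1$ if $U_{x,i}<\omega(x,i)$, and $\xi_{x,i}=-1$ otherwise. The walk follows $\xi_{x,i}$ on its $i$-th visit to $x$. The pair $(\omega,U)$ is stationary and ergodic in $x$.

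Let $F_x(n)$ be the number of minuses at $x$ before the $n$-th plus. It is a.s. finite because $\Delta_x<\infty$. Put $F_x(\infty)=\lim_n F_x(n)$. Define
$$Z_n^n=0,\qquad Z_x^n=F_x(Z_{x+1}^n+1)\quad(x<n).$$
As $n\to\infty$, $Z_x^n$ increases to a stationary ergodic sequence $Z_x\in[0,\infty]$ satisfying $Z_x=F_x(Z_{x+1}+1)$. Given $\omega$, the variables $Z_{x+1}^n$ and $Z_{x+1}$ are independent of the coins at $x$.

**Lemma 5.** *Either $Z_0<\infty$ a.s. and $X_n\to+\infty$ a.s., or $Z_0=\infty$ a.s. and $P(X_n\to+\infty)=0$. If $EZ_0<\infty$, then $X_n/n\to(1+2EZ_0)^{-1}$ a.s. Otherwise $\limsup X_n/n\le0$ a.s.*

*Proof.* We have $\{Z_1<\infty\}\subset\{Z_0<\infty\}$. By stationarity and ergodicity, this event has probability 0 or 1.

Let $T_n$ be the hitting time of $n$. Suppose $T_n<\infty$ and $0\le x<n$. Before $T_n$, the last step from $x$ is to the right, and the right steps from $x$ outnumber the left steps from $x+1$ by one. Hence there are exactly $Z_x^n$ left steps from $x$ before $T_n$. In particular, $X_n\to+\infty$ forces $Z_0<\infty$.

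Whether or not $T_n$ is finite, it follows that $T_n\ge n+2\sum_{x=0}^{n-k}Z_x^{x+k}$ for every $k$. Applying the ergodic theorem and letting $k\to\infty$ gives
$$\liminf T_n/n\ge1+2EZ_0.$$
This proves the last assertion.

Now suppose $Z_0<\infty$ a.s. Whenever the walk is at $x$, it has made no more right steps from $x$ than left steps from $x+1$. By downward induction on $x\le n$, it makes at most $Z_x^n$ left steps from $x$ before $T_n$, even if $T_n=\infty$. So it makes at most $Z_x$ such steps in total, and every site is visited finitely often.

Weak ellipticity gives $P(Z_0=0)>0$, so a.s. $Z_x=0$ for some $x<0$. The walk is therefore bounded below and tends to $+\infty$. Moreover $T_n\le n+2\sum_{x=0}^nZ_x+O(1)$, whence $T_n/n\to1+2EZ_0$.

If this limit is finite, then $T_{n+1}-T_n=o(n)$. Since $|X_t-n|\le T_{n+1}-T_n$ for $T_n\le t<T_{n+1}$, the law of large numbers follows. ∎

**Lemma 6.** *Let $\tau\ge n$ be the index of the $n$-th plus at $x$. Then*
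$$F_x(n)=n+\eta-\sum_{i\le\tau}d_{x,i},\qquad E_\omega\eta=0,\qquad E_\omega\eta^2\le2n+\Delta_x .$$
*The sum is always at least $-\Delta_x$, and is at least $\delta_x^K$ when $n\ge K$.*

*Proof.* We have $\tau\wedge k\le2n-\sum_{i\le\tau\wedge k}\xi_{x,i}$. Taking expectations and letting $k\to\infty$ gives $E_\omega\tau\le2n+\Delta_x$. Thus the stopped martingale $\eta=-\sum_{i\le\tau}(\xi_{x,i}-d_{x,i})$ has mean zero and second moment at most $E_\omega\tau$. Finally, $F_x(n)-n=-\sum_{i\le\tau}\xi_{x,i}$. The bounds on the sum follow from the definitions. ∎

For the rest of this section assume $\delta<\infty$. Let $S_x(m)$ be the number of pluses at $x$ before the $m$-th minus, with $S_x(0)=0$. It is a.s. finite. Put
$$\mathcal P_xf(m)=E_\omega f(S_x(m)),\qquad h_x(m)=P_\omega(Z_x\ge m).$$
Since $F_x(z+1)\ge m$ if and only if $z\ge S_x(m)$,
$$h_x=\mathcal P_xh_{x+1}.\tag{1}$$
The tails $h_x^n(m)=P_\omega(Z_x^n\ge m)$ satisfy the same recursion for $x<n$.

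Downward induction in (1) gives the following principle.

**Comparison.** Suppose $f_n\le h_n$, and for every $x<n$,
$$f_x(m)\le h_x(m)\quad(m\le M),\qquad f_x(m)\le\mathcal P_xf_{x+1}(m)\quad(m>M).$$
Then $f_x\le h_x$ for all $x\le n$.

Let $g_N(m)=\big(\frac N{N+1}\big)^m$, with $g_0=\mathbf 1_{\{0\}}$. Note that $\sum_{m\ge1}g_N(m)=N$.

**Lemma 7.** *For $N\ge1$ and $m\ge0$,*
$$\mathcal P_xg_{N-1}(m)\ge g_N(m)\,\inf_{k\ge m}\prod_{i\le k}\Big(1-\frac{d_{x,i}}N\Big).$$
*Equality holds if $d_{x,i}=0$ for all $i>m$.*

*Proof.* For $N=1$ the left side equals $2^{-m}\prod_{i\le m}(1-d_{x,i})$.

For $N\ge2$, the process
$$k\mapsto\prod_{i\le k}\frac{1-\xi_{x,i}/N}{1-d_{x,i}/N}$$
is a mean-one $P_\omega$-martingale. Since $\sum_i|d_{x,i}|<\infty$, it is bounded up to the index $\sigma\ge m$ of the $m$-th minus. Its numerator at time $\sigma$ equals $g_{N-1}(S_x(m))/g_N(m)$. Optional stopping gives both claims. ∎

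We will combine this lemma with the inequality
$$1-u\ge e^{-u-u^2}\qquad(|u|\le1/2).\tag{2}$$

## 3. Positive speed: proof of Theorem 2(i)

Let $Q_x=\sup_{k\ge0}\sum_{j=0}^{k-1}(a-\delta_{x+j}^K)$. Then $Q_x\ge0$ and $Q_x\ge Q_{x+1}+a-\delta_x^K$. Fix $n$ and put
$$Y_x=(Z_x^n-Q_x-K)^+ .$$
For $x<n$, condition on $\omega$ and $Z_{x+1}^n$, and let
$$\nu=\max(Z_{x+1}^n,K)+1\le Y_{x+1}+Q_{x+1}+K+1.$$
By Lemma 6, $Z_x^n\le F_x(\nu)\le\nu+\eta-\delta_x^K$, where $\eta$ is centered with second moment at most $2\nu+\Delta_x$. Hence $Y_x\le(Y_{x+1}+1-a+\eta)^+$. With $C_0=(a-1)^2+2K+2$, this gives
$$E_\omega[Y_x^2\mid Z_{x+1}^n]\le Y_{x+1}^2-2(a-2)Y_{x+1}+2Q_{x+1}+\Delta_x+C_0 .$$
Take $E_\omega$, sum over $0\le x<n$, use $Y_n=0$, and average over $\omega$. We obtain
$$\frac1n\sum_{x=1}^nEY_x\le\frac{2EQ+E\Delta_0+C_0}{2(a-2)}.$$
Since $EZ_x^n=EZ_0^{n-x}$, the average $n^{-1}\sum_{x=1}^nEZ_x^n$ tends to $EZ_0$. Therefore
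$$EZ_0\le K+EQ+\frac{2EQ+E\Delta_0+C_0}{2(a-2)}<\infty ,$$
and Lemma 5 applies. ∎

## 4. Absence of positive speed: proof of Theorem 2(ii)

By Lemma 5 it suffices to show that $EZ_0=\infty$.

**Step 1: boundary values.** Let $q_x=h_x(M)$. Under (E1), $q_x\ge\kappa^M$, since $Z_x\ge M$ whenever the first $M$ coins at $x$ are minuses.

Under (E2), the same reasoning gives $h_D\ge\kappa^Mg_1$. Lemma 7 gives $\mathcal P_xg_{N-1}\ge(1-1/N)^Mg_N$. Iterating (1), we get $h_0\ge\kappa^M(D+1)^{-M}g_{D+1}$, and so $q_0\ge(\kappa/2)^M(D+1)^{-M}$.

In both cases $Eq_0^{-8}<\infty$. Define
$$J(y)=\inf_{N\ge0}(N+1)^{1/4}q_{y-N}\le1.$$
Then $EJ(0)^{-8}\le Eq_0^{-8}\sum_N(N+1)^{-2}<\infty$. In particular $J>0$ and $\log J$ is integrable.

**Step 2: a subsolution.** If $\delta=2$, put $\gamma=2$. Otherwise choose $\gamma$ with $\max(\delta,3/2)<\gamma<2$. Set
$$b_x=\delta_x+\gamma-\delta\ge-M,\qquad \rho_x=\prod_i(1-d_{x,i})\in[0,2^M].$$
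For $N\ge1$ define
$$V_N(y)=\tfrac32\log N-\sum_{j=2}^N\Big(\frac{b_{y-j}}j+\frac{b_{y-j}+2M}{j^2}\Big),\qquad W_N(y)=\rho_{y-1}N^{-3/2}e^{V_N(y)},$$
and put $W_0(y)=1$.

Cookies beyond the $M$-th are nonnegative. Hence for $m\ge M$ the infimum in Lemma 7 is the full infinite product. Also $\sum_i d_{x,i}^2\le\delta_x+2M$ and $\delta_x\le b_x$. Lemma 7 and (2) therefore give
$$W_{N-1}(y)\,\mathcal P_{y-N}\,g_{N-1}(m)\ge W_N(y)g_N(m)\qquad(N\ge1,\ m\ge M).\tag{3}$$

By the ergodic theorem and summation by parts,
$$V_N(y)/\log N\to\tfrac32-\gamma<0\quad\text{a.s.}\tag{4}$$
Thus $V^*(y)=\max_{N\ge1}V_N(y)$ is finite and attained. It is nonnegative because $V_1=0$.

Put $c(y)=\varepsilon J(y)e^{-V^*(y)}$. Then $c(x)\le\varepsilon q_x$, and for $N\ge1$,
$$c(x+N)W_N(x+N)\le\varepsilon\,2^MN^{-3/2}(N+1)^{1/4}q_x.$$
So a small deterministic $\varepsilon>0$ ensures that $\sum_{N\ge0}c(x+N)W_N(x+N)\le q_x$ for all $x$.

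Consider
$$f_x=\sum_{y=x}^nc(y)W_{y-x}(y)\,g_{y-x}.$$
We have $f_n=c(n)g_0\le h_n$. For $m\le M$ we have $f_x(m)\le q_x\le h_x(m)$. For $m>M$ the term $y=x$ vanishes, and (3) gives $f_x(m)\le\mathcal P_xf_{x+1}(m)$. By comparison, $f_0\le h_0$.

Sum over $m\ge1$, let $n\to\infty$, and use stationarity. Writing $A=\rho_{-1}J(0)$ and omitting the argument $y=0$, we obtain
$$EZ_0\ge\varepsilon\sum_{N\ge1}N^{-1/2}E\big[Ae^{V_N-V^*}\big].\tag{5}$$
Weak ellipticity and $\sum_i|d_{-1,i}|<\infty$ give $P(A>0)>0$.

**Step 3: the case $\delta<2$.** By (4), $N^{-1/2}e^{V_N}=N^{1-\gamma+o(1)}$, which is a.s. not summable. So (5) gives $EZ_0=\infty$.

**Step 4: the case $\delta=2$.** Here $EV_N=-\frac12\log N+O(1)$. By (5), it suffices to find $c>0$ such that
$$E\big[Ae^{V_N-V^*}\big]\ge cN^{-1/2}\quad\text{for all }N.\tag{6}$$

First suppose the stacks are bounded and $\sum\alpha(n)<\infty$. We use the standard inequality
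$$|\mathrm{Cov}(u,u')|\le4\|u\|_\infty\|u'\|_\infty\,\alpha(n)\tag{7}$$
for functions $u,u'$ of stacks at distance $n$. It shows that $(b_x)$ has summable covariances, so $\sup_N\mathrm{Var}\,V_N<\infty$. Choose $\beta>0$ with $P(Ae^{-V^*}>\beta)>2\beta$. By Chebyshev's inequality there is $C$ with $P(V_N<-\frac12\log N-C)<\beta$ for all $N$. This proves (6).

Now suppose (Log) holds, so that $\log A$ is integrable. Assume for contradiction that $EZ_0<\infty$. We first show that this forces $EV^*<\infty$.

Let $R$ be the first index with $V_R=V^*$. Since $b_x\ge-M$,
$$V_N-V_{N-1}\le(M+\tfrac32)\log\frac N{N-1}.$$
Hence $V^*\le(M+\frac32)\log R$, and $V_N\ge V^*-(M+\frac32)\log2$ for $R/2\le N\le R$. Keeping only these indices in (5) gives $E[A\sqrt R]<\infty$. Because
$$\tfrac12\log R=\log(A\sqrt R)-\log A\le A\sqrt R-\log A,$$
it follows that $EV^*<\infty$.

Jensen's inequality now yields
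$$E\big[Ae^{V_N-V^*}\big]\ge\exp\big(E\log A+EV_N-EV^*\big)\ge cN^{-1/2}.$$
So (6) holds and $EZ_0=\infty$, a contradiction. ∎

## 5. Proof of Theorem 1

### Cases (b) and (c)

**Suppose $\delta\le2$.** In case (b), conditions (E1) and (Log) hold.

In case (c), weak ellipticity gives $\kappa>0$ with $p_0=P(0\text{ is good})>0$. Inspecting $k=\lfloor\sqrt n\rfloor$ sites spaced $k$ apart gives
$$P(D\ge n)\le(1-p_0)^k+k\alpha(k).$$
So (E2) holds. In both cases Theorem 2(ii) applies.

**Suppose $\delta>2$.** Choose $K\ge M$ and $2<a<b<E\delta_0^K$. Then $|\delta_x^K|\le K$. Put $\Sigma_n=\sum_{x=0}^{n-1}\delta_x^K$. The increments of $an-\Sigma_n$ are at most $a+K$, so
$$Q\le(a+K)\,\#\{n\ge1:\Sigma_n<an\}.$$

Fix an integer $r$ with $(r-2)b-2K>ra$. Divide $[0,n)$ into $r$ consecutive blocks of length $\ell=\lfloor n/r\rfloor$ and a remainder. Call a block *bad* if the sum of $\delta_x^K$ over it is less than $b\ell$. By (7) and Chebyshev's inequality, a block is bad with probability $O(1/\ell)$.

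If at most two blocks are bad and $n$ is large, then
$$\Sigma_n\ge((r-2)b-2K)\ell-Kr\ge an.$$
Among any three bad blocks, two are nonadjacent. Therefore, for large $n$,
$$P(\Sigma_n<an)\le r^2\big(C\ell^{-2}+\alpha(\ell)\big).$$
This is summable in $n$. So $EQ<\infty$, and Theorem 2(i) applies.

### Case (a)

**Suppose $\delta>2$.** Choose $K$ and $a$ with $2<a<E\delta_0^K$. Then $Q$ is the maximum of a random walk whose i.i.d. increments have mean $-\mu<0$ and variance $\sigma^2<\infty$. Kingman's bound [K] gives $EQ\le\sigma^2/(2\mu)$, and Theorem 2(i) applies.

**Suppose $\delta\le2$.** Let $h(m)=P(Z_0\ge m)$ and $\mathcal Pf(m)=Ef(S_0(m))$. Independence gives $h=\mathcal Ph$. Weak ellipticity gives $h(m)\ge P(S_0(m)=0)>0$. We show that $h(m)\ge c/m$.

Put
$$B=E\sum_i|d_{0,i}|<\infty,\qquad e_m=\frac1m+E\sum_{i>m}d_{0,i}^-.$$
The sequence $e_m$ decreases, and $\sum_m e_m/m<\infty$ by the logarithmic moment assumption.

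For $k\ge m$ we have $\sum_{i\le k}d_{0,i}\le\delta_0+\sum_{i>m}d_{0,i}^-$. So Lemma 7, inequality (2) and $e^{-u}\ge1-u$ give
$$\mathcal Pg_{N-1}(m)\ge\Big(1-\frac{2+e_m}N-\frac B{N^2}\Big)g_N(m)\qquad(N\ge2,\ m\ge1).\tag{8}$$

For a constant $\Lambda>0$ to be chosen, let
$$u_N=\frac1{N(N-1)},\qquad\theta_N=1+\Lambda\sum_{j>N}\frac{e_j}j.$$
Take $N_0\ge2$ with $\theta_{N_0}\le2$, and set $f=\sum_{N\ge N_0}u_N\theta_Ng_N$. Since $u_{N-1}(1-2/N)=u_N$, inequality (8) yields
$$(\mathcal Pf-f)(m)\ge-g_{N_0}(m)+\sum_{N>N_0}g_N(m)\Big[\frac{\Lambda u_Ne_N}N-2u_{N-1}\Big(\frac{e_m}N+\frac B{N^2}\Big)\Big].$$

Because $g_N(m)\le e^{-m/(N+1)}$, we have $\sum_NN^{-k}g_N(m)\le Cm^{1-k}$ for $k=3,4$. So the negative terms in the sum total at most $C_1e_mm^{-2}$ in absolute value, with $C_1$ independent of $\Lambda$ and $N_0$.

For $m\ge2N_0$, the positive terms with $m/2<N\le m$ total at least $\frac12e^{-2}\Lambda e_mm^{-2}$. Choose $\Lambda=2e^2(C_1+1)$. Then there is $m_0$ such that
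$$(\mathcal Pf-f)(m)\ge m^{-3}-g_{N_0}(m)\ge0\qquad(m>m_0).$$

Choose $c>0$ so that $\varphi=cf-h\le0$ on $[0,m_0]$. Suppose $\sup\varphi>0$. Since $f(m)\to0$, the supremum is attained at some $m>m_0$. At that point
$$\varphi(m)\le\mathcal P\varphi(m)\le P(S_0(m)\ne0)\,\varphi(m)<\varphi(m),$$
which is impossible. Hence $h\ge cf$.

For $m\ge N_0$ we have $f(m)\ge e^{-1}\sum_{N\ge m}u_N\ge1/(em)$. So $EZ_0=\sum_{m\ge1}h(m)=\infty$. ∎

## 6. Transience: proof of Theorem 2(iii)

**Suppose $\delta>1$.** Choose $K$ with $E\delta_0^K>1$. By Lemma 6,
$$E_\omega F_0(z+1)-z\le1-\delta_0^K+K\mathbf 1_{\{z<K\}}.$$
In particular each $EZ_0^n$ is finite. Monotonicity in $n$ and stationarity give
$$0\le EZ_0^{n+1}-EZ_1^{n+1}\le1-E\delta_0^K+KP(Z_0^n<K).$$
Letting $n\to\infty$ shows that $P(Z_0<K)>0$. By Lemma 5, $X_n\to+\infty$ a.s.

**Suppose (E1) holds and $\delta\le1$.** The case $M=0$ is Zerner's theorem [Z, Theorem 12] quoted in the introduction. So let $M\ge1$, and assume for contradiction that $Z_0<\infty$ a.s. Define
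$$\tilde Z_n^n=M,\qquad\tilde Z_x^n=\max\big(M,F_x(\tilde Z_{x+1}^n+1)\big).$$
These variables increase in $n$ to limits $\tilde Z_x$. Comparison applies to $f_x(m)=\kappa^MP_\omega(\tilde Z_x^n\ge m)$ and gives
$$P_\omega(\tilde Z_0\ge m)\le\kappa^{-M}h_0(m).$$
Hence $\tilde Z_0<\infty$ a.s., and $\tilde Z_0^n/n\to0$ a.s.

Given $\omega$, the variable $\max(M,F_x(k))$ is stochastically dominated by $M$ plus a sum of $k$ independent geometric variables of mean one. So $\tilde Z_0^n$ is dominated by the $n$-th generation of a critical branching process with immigration, with all variances finite. It follows that $E(\tilde Z_0^n)^2=O(n^2)$. Uniform integrability then gives $E\tilde Z_0^n=o(n)$.

On the other hand, Lemma 6 gives $E_\omega F_0(z+1)\ge z+1-\delta_0$ for $z\ge M$. Also $\max(M,F)\ge F+\mathbf 1_{\{F=0\}}$. Consequently
$$E\tilde Z_0^{n+1}-E\tilde Z_0^n=E\big[\tilde Z_0^{n+1}-\tilde Z_1^{n+1}\big]\ge1-\delta+P\big(F_0(\tilde Z_1+1)=0\big).$$
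The right side does not depend on $n$, and it is positive by weak ellipticity. This contradicts $E\tilde Z_0^n=o(n)$. Lemma 5 completes the proof. ∎

## 7. Sharpness: proof of Theorem 3

### Part (a)

We refine the idea of long empty intervals from [MPV]. We may assume $a_n\to0$, replacing $a_n$ by $a_n/n$ otherwise. For small $\varepsilon<1/2$, let $(L_y)_{y\in\mathbb Z}$ be i.i.d. with
$$P(L=k)=\varepsilon\,\frac{a_k-a_{k+1}}k\qquad(k\ge1)$$
and the remaining mass at 0. Then $E[L;L>n]=\varepsilon a_{n+1}$ and $EL^2=\varepsilon\sum a_k=\infty$.

Leave the sites of $\bigcup_y[y,y+L_y)$ empty, and give all other sites $M$ cookies of strength $p$. This environment is a factor of an i.i.d. sequence, hence ergodic. The density of empty sites is at most $EL=\varepsilon a_1$.

The stacks at $x\le0$ depend only on $(L_y)_{y\le0}$. The stacks at $x\ge n$ agree with those built from $(L_y)_{y>0}$ alone, unless $y+L_y>n$ for some $y\le0$. That event has probability at most $E(L-n)^+\le\varepsilon a_n$. Hence $\alpha(n)\le2\varepsilon a_n\le a_n$.

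At an empty site $E_\omega Z_x=E_\omega Z_{x+1}+1$. Therefore
$$EZ_0\ge\sum_{n\ge1}P\big([0,n)\text{ is empty}\big)\ge\sum_{n\ge1}\Big(1-\exp\Big\{-\sum_{k\ge n}P(L\ge k)\Big\}\Big).$$
This diverges because $\sum_{n\ge1}\sum_{k\ge n}P(L\ge k)=E[L(L+1)/2]=\infty$. ∎

### Part (b)

**Construction.** Let $\ell$ have law $P(\ell=n)=c\,n^{-2}(\log n)^{-3/2}$ for $n\ge2$, with the remaining mass at 0. Choose $c$ so that $E\ell=1$. Form the word
$$0,\ \underbrace{3,\dots,3}_{\ell+3},\ \underbrace{1,\dots,1}_{2\ell}.$$
Its length is $L=3\ell+4$, so $EL=7$. Its letters sum to $2L+1-\ell$.

Let $(k_x)$ be the stationary renewal concatenation of independent such words, written from right to left. Put $k_x$ cookies of strength one at $x$. This environment is ergodic and weakly elliptic, and $\delta=2$.

**An upper bound for $EZ_0$.** For $m\ge1$, $S_x(m)$ is distributed as $k_x$ plus the corresponding variable for fair coins. With the convention $0^0=1$, this gives
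$$\mathcal P_xg_{N-1}(m)=(1-1/N)^{k_x}g_N(m)\qquad(m\ge1).$$
Let $G(x,y)=\prod_{j=1}^{y-x}(1-1/j)^{k_{y-j}}$. Downward induction gives $h_x^n\le\sum_{y=x}^nG(x,y)g_{y-x}$, where the term $y=x$ covers $m=0$.

Put $H_N=\sum_{j=1}^N(k_{-j}-2)/j$. Then $G(-N,0)\le\mathbf 1_{\{k_{-1}=0\}}N^{-2}e^{-H_N}$. Summing over $m\ge 1$ and using stationarity,
$$EZ_0\le E\Big[\mathbf 1_{\{k_{-1}=0\}}\sum_{N\ge1}\frac{e^{-H_N}}N\Big].\tag{9}$$

**The bound is finite.** From now on condition on $k_{-1}=0$. Then $k_{-1},k_{-2},\dots$ is a concatenation of i.i.d. words. Let $t_r\ge4r$ be the total length of the first $r$ words, and let $\mathcal F_r$ be the σ-field they generate.

Suppose $t_r=t$, and let $\ell,L$ refer to the next word. Since the threes precede the ones,
$$H_N-H_t\ge-\frac2{t+1}-\frac{2\ell}{t+\ell+4}\ge-4\qquad(t\le N\le t+L).\tag{10}$$
For $t\ge1$, the increment $\Gamma=H_{t+L}-H_t$ satisfies
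$$|\Gamma|\le\frac{2L}t,\qquad\Big|\Gamma-\frac{1-\ell}t\Big|\le\frac{2L^2}{t^2}.$$
By (10), we may use $e^{-\Gamma}\le1-\Gamma+C\Gamma^2$ on $\{\ell\le t\}$, and $e^{-\Gamma}\le e^4$ elsewhere. Thus
$$E[e^{-\Gamma}\mid\mathcal F_r]\le1-\frac{E[1-\ell;\ell\le t]}t+\frac{C'E[L^2;\ell\le t]}{t^2}+e^4P(\ell>t).$$
Since $E\ell=1$,
$$E[1-\ell;\ell\le t]=E[\ell-1;\ell>t]\sim2c(\log t)^{-1/2}.$$
The last two terms of the preceding bound are $O(t^{-1}(\log t)^{-3/2})$. So for large $t$,
$$E[e^{-\Gamma}\mid\mathcal F_r]\le1-\frac c{t\sqrt{\log t}}.$$

For $r\ge1$ let $\Psi_r=e^{-H_{t_r}}\log t_r$. It is nonnegative, and integrable by (10). Using $\log(t+L)\le\log t+L/t$, we get for all large $r$
$$E[\Psi_{r+1}\mid\mathcal F_r]\le\Psi_r-\frac{e^{-H_{t_r}}}{t_r}\big(c\sqrt{\log t_r}-7e^4\big)\le\Psi_r-\frac{e^{-H_{t_r}}}{t_r}.$$
Hence $\sum_{r\ge1}E[e^{-H_{t_r}}/t_r]<\infty$.

By (10), the indices $t_r<N\le t_{r+1}$ contribute at most $7e^4E[e^{-H_{t_r}}/t_r]$ to (9), and the first word contributes at most $7e^4$. So $EZ_0<\infty$, and the walk is ballistic. ∎

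## 8. Proof of Theorem 4

For $x<y$,
$$(2\kappa)^MG(x+1,y)\le G(x,y)\le G(x+1,y).$$
We have $c_n=1$. The upper bound and downward induction show that all $c_x\ge0$.

Put $f_x=\sum_{y=x}^nc_yG(x,y)g_{y-x}$, so that $f_n=g_0=h_n^n$. Fix $0\le x<n$.

- For $m>M$, the equality case of Lemma 7 gives $f_x(m)=\mathcal P_xf_{x+1}(m)$. This is also the recursion for $h_x^n$.
- For $m\le M$, we have $\kappa^M\le h_x^n(m)\le1$ and
$$1\ge f_x(m)\ge2^{-M}(2\kappa)^M\sum_{y=x+1}^nc_yG(x+1,y)=\kappa^M.$$

Downward induction gives $\kappa^Mf_x\le h_x^n\le\kappa^{-M}f_x$. Summing over $m\ge1$ at $x=0$,
$$\kappa^M\Theta_n\le E_\omega Z_0^n\le\kappa^{-M}\Theta_n .$$
Since $EZ_0^n\uparrow EZ_0$, Lemma 5 completes the proof. ∎

## References

[AO] G. Amir, T. Orenshtein, Excited mob, *Stochastic Process. Appl.* 126 (2016), 439–469.

[BS] A.-L. Basdevant, A. Singh, On the speed of a cookie random walk, *Probab. Theory Related Fields* 141 (2008), 625–645.

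[C] O. Chakhtoun, *One-dimensional excited random walk with unboundedly many excitations per site*, Ph.D. thesis, City University of New York, 2019.

[K] J. F. C. Kingman, Some inequalities for the queue GI/G/1, *Biometrika* 49 (1962), 315–324.

[KKS] H. Kesten, M. V. Kozlov, F. Spitzer, A limit law for random walk in a random environment, *Compositio Math.* 30 (1975), 145–168.

[KP] E. Kosygina, J. Peterson, Excited random walks with Markovian cookie stacks, *Ann. Inst. Henri Poincaré Probab. Stat.* 53 (2017), 1458–1497.

[KZ1] E. Kosygina, M. Zerner, Positively and negatively excited random walks on integers, with branching processes, *Electron. J. Probab.* 13 (2008), 1952–1979.

[KZ2] E. Kosygina, M. Zerner, Excited random walks: results, methods, open problems, *Bull. Inst. Math. Acad. Sin. (N.S.)* 8 (2013), 105–157.

[L] Z. Letterhos, Recurrence/transience criteria for excited random walks with finite-drift cookie stacks, arXiv:2103.05570.

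[MPV] T. Mountford, L. P. R. Pimentel, G. Valle, On the speed of the one-dimensional excited random walk in the transient regime, *ALEA* 2 (2006), 279–296.

[T] N. Travers, Excited random walk in a Markovian environment, *Electron. J. Probab.* 23 (2018), no. 43.

[Z] M. Zerner, Multi-excited random walks on integers, *Probab. Theory Related Fields* 133 (2005), 98–122.
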